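\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\title{Matrix Factorisations of Weierstraß Triple Points and of the Singularities $T_{pqr}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
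We list the matrix factorisations of all rank one Maximal Cohen-Macaulay modules over the surface singularity defined by a Weierstraß equation with coefficients in $K[[Z]]$. There is no condition on the discriminant or on the field. We then give formulas for the indecomposable matrix factorisations of every rank for the degenerate cusps $XYZ+X^p+Y^q$, for all hypersurface cusp singularities, and for the complex simple elliptic hypersurface singularities. Over $\CC$ this covers all the tame singularities $T_{pqr}$.
\end{abstract}
\tableofcontents

\section*{Introduction}
Let $K$ be a field, $T=K[[X,Y,Z]]$, $D=K[[Z]]$ and $S=T/(f)$. By Eisenbud's theorem \cite{Eis}, Maximal Cohen-Macaulay (MCM) $S$-modules without free summands correspond to reduced matrix factorisations of $f$. When $K$ is algebraically closed and $f$ is a smooth Weierstraß cubic, Galinat \cite{Gal} found the matrices for all modules of rank one and described a computer procedure for higher ranks. His proof uses that every module is gradable, which fails for singular cubics. This leaves two questions:
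\begin{enumerate}
\item What becomes of the list if $f$ is not required to be smooth or homogeneous?
\item Can the matrices be written down in all ranks when the classification problem is tame?
\end{enumerate}
The answer to the first question is that Galinat's matrices still suffice, provided that their parameters may be power series. Let $a_1,a_2,a_3,a_4,a_6\in D$ be arbitrary and let
\begin{equation}\label{W}
f=ZQ_0-X^3,\qquad Q_0=Y^2+a_1XY+a_3YZ-a_2X^2-a_4XZ-a_6Z^2 .
\end{equation}
Let $E$ be the possibly singular cubic $y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6$ over $K((Z))$, with origin $e=[0:1:0]$. A point $P=(\lambda,\mu)$ of $E$ is \emph{integral} if $\lambda,\mu\in D$. For such a point put
\begin{gather*}
U=X-\lambda Z,\qquad V=Y-\mu Z,\qquad \bar V=Y+a_1X+(\mu+a_3)Z,\\
Q_1=X+(\lambda+a_2)Z,\qquad Q_2=(\lambda^2+a_2\lambda+a_4-a_1\mu)Z,\qquad Q=XQ_1+ZQ_2 .
\end{gather*}

\begin{thmA}
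Let $K$ be any field and $f$ as in \eqref{W}. The rank one MCM $S$-modules are $S$ and the cokernels of the following matrices, where $P$ runs through the integral points of $E$:
\[
\varphi_0(P)=\begin{pmatrix}U&-Z\bar V\\ V&-Q\end{pmatrix},\quad
\varphi_1(P)=\begin{pmatrix}U&-\bar V\\ ZV&-Q\end{pmatrix},\quad
\varphi_2(P)=\begin{pmatrix}U&0&-\bar V\\ -V&Q_1&Q_2\\ 0&Z&-X\end{pmatrix},
\]
\[
\varphi_1(e)=\begin{pmatrix}Z&X^2\\ X&Q_0\end{pmatrix},\qquad
\varphi_2(e)=\begin{pmatrix}Z&X\\ X^2&Q_0\end{pmatrix}.
\]
Each matrix forms a matrix factorisation with its adjugate. Two different members of the list have isomorphic cokernels if and only if they are $\varphi_k(P)$ and $\varphi_k(P')$ for the same $k$ and for smooth integral points whose difference $P'-P$ is not integral.
\end{thmA}

For a smooth cubic with constant coefficients, integral points are identified exactly when they agree modulo $Z$, and we recover Galinat's theorem. If $K$ is algebraically closed of characteristic different from three, Theorem A applies to every surface triple point in three-space whose tangent cone is reduced and irreducible.

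Our answer to the second question is the following. Throughout, $X^\infty=Y^\infty=Z^\infty=0$.

\begin{thmB}
Assume one of the following:
\begin{itemize}
\item[(a)] $K$ is any field and $f=XYZ+X^p+Y^q$ with $2\le p,q\le\infty$, $(p,q)\ne(2,2)$;
\item[(b)] $K$ is algebraically closed and $S$ is a cusp singularity;
\item[(c)] $K=\CC$ and $S$ is a simple elliptic singularity.
\end{itemize}
Then formula \eqref{main1} in case (a), and formula \eqref{main2} in cases (b) and (c), give matrix factorisations for all non-free indecomposable MCM $S$-modules, up to free summands. Each module occurs exactly once.
\end{thmB}

The precise statements are Theorems \ref{thm-deg} and \ref{thm-cusp}. Over $\CC$ the three cases exhaust the tame singularities
\[
T_{pqr}:\quad X^p+Y^q+Z^r+\gamma XYZ,\qquad \tfrac1p+\tfrac1q+\tfrac1r\le1,
\]
with infinite exponents allowed, see \cite{DGK,BD}. They include the cones over the nodal cubic, over a conic with a secant and over a triangle. All other reduced singular plane cubics are vector bundle wild \cite{DG}.

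The rank one problem was first solved for the Fermat cubic by Laza, Pfister and Popescu \cite{LPP}. Baciu \cite{Bac} treated the graded modules of ranks one and two for the nodal cubic, and Dan and Romano-Vel\'azquez \cite{DR} found rank one families for further singularities. For a smooth cubic, Pavlov computed the Betti tables \cite{Pav1}; the Ulrich modules were presented in rank two by Buchweitz and Pavlov \cite{BP}, and in all ranks, using theta functions, by Pavlov \cite{Pav2}. Abstract classifications in the three cases of Theorem B are due to Burban and Drozd \cite{BD}, to Drozd, Greuel and Kashuba \cite{DGK}, and to Kahn \cite{Kahn}; they do not provide matrices in general. Drozd and Tovpyha \cite{DT} obtained matrices for large classes of modules over the curves $T_{44}$ and $T_{36}$. Closest to Theorem B is the canonical form for the band modules of $XYZ$ over $\CC$, due to Cho, Jeong, Kim and Rho \cite{CJKR} and to Cho and Rho \cite{CR}.

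Our result has three limitations. The factorisations in Theorem B may contain trivial summands, which are removed by \eqref{schur}. In cases (b) and (c) the formula involves two power series, which have to be computed once for the given $f$. Finally, we treat case (c) only over $\CC$.

\section{Two Reduction Procedures}
\subsection{Notations}
We need factorisations of infinite rank. A \emph{compact space} is a product of copies of $K$ with the product topology. All maps between such spaces are continuous, and surjections split. Let $\Gamma$ be a complete noetherian local $K$-algebra with residue field $K$, and let $h\in\Gamma$ be a non-unit. A \emph{factorisation} of $h$ is a $\ZZ/2$-graded compact space $H$ with an odd $\Gamma$-linear endomorphism $d$ of $H_\Gamma=H\hat\otimes\Gamma$ such that $d^2=h$. It is \emph{finite} if $\dim H<\infty$; the two components of $d$ are then a matrix factorisation $(\varphi,\psi)$. Write $d(0)$ for the reduction of $d$ modulo the maximal ideal. The factorisation is \emph{reduced} if $d(0)=0$, and \emph{trivial} if $(H,d(0))$ is acyclic.

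Every factorisation is the sum of a reduced and a trivial one. Indeed, let $H'$ be a complement of $\ker d(0)$. Choose an odd map $\rho:H_\Gamma\to H'_\Gamma$ which kills $H'_\Gamma$ and satisfies $\rho d=1$ on $H'_\Gamma$. Then $d\rho+\rho d$ is a retraction onto the trivial factorisation $H'_\Gamma\oplus dH'_\Gamma$, with reduced kernel. By Nakayama's lemma, a morphism which is a quasi-isomorphism modulo the maximal ideal induces an isomorphism of reduced parts. We write $\simeq$ for having isomorphic reduced parts. In terms of block matrices, if $\varphi_{11}$ is invertible then
\begin{equation}\label{schur}
(\varphi,\psi)\simeq(\varphi_{22}-\varphi_{21}\varphi_{11}^{-1}\varphi_{12},\ \psi_{22}).
\end{equation}
One such step for $\varphi$ and one for $\psi$, with maximal invertible blocks, produce the reduced part.

\subsection{Eliminating the Variable $Z$}\label{sec-knorrer}
Let $g=X^p+Y^q$, $f=XYZ+g$ and $R=K[[X,Y]]/(XY)$. The following is a complete local variant of derived Knörrer periodicity, cf.\ \cite{Hir}.

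Given a factorisation $N=(H,d)$ of $g$ over $R$, lift $d$ to $K[[X,Y]]$ and write $d^2=g+XY\sigma$. Then $\sigma$ commutes with $d$. If $\bar H$ denotes $H$ with the opposite parity, the operator
\[
\partial=\begin{pmatrix}d&Z-\sigma\\ XY&-d\end{pmatrix}
\]
on $(H\oplus\bar H)_T$ is a factorisation $F(N)$ of $f$. Replacing the lift by $d+XYu$ conjugates $\partial$ by $\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$, and it does not change the action of $\sigma(0)$ on the homology of $d(0)$. We call $N$ \emph{admissible} if it is reduced and $\sigma(0)$ is topologically nilpotent with finite-dimensional cokernel. Equivalently, $N$ is reduced and $H$ is finitely generated over $K[[\sigma(0)]]$.

\begin{prop}\label{prop-knorrer}
Sending $N$ to the reduced part of $F(N)$ is an additive bijection from the isomorphism classes of admissible factorisations of $g$ to those of finite reduced factorisations of $f$.
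\end{prop}
\begin{proof}
For a factorisation $M=(H,\partial)$ of $f$, regard $M/XYM$ as a factorisation $G(M)$ of $g$ over $R$ on the space $H[[z]]$, where $Z$ is renamed $z$. It has the lift $\partial(X,Y,z)$, for which $\sigma=z$. Both $F$ and $G$ are additive and preserve trivial factorisations, so they respect $\simeq$.

If $M$ is finite, the homology of $M/(X,Y)M$ is finitely generated over $K[[z]]$. Hence the reduced part of $G(M)$ is admissible. If $N$ is admissible, the homology of $F(N)$ modulo $(X,Y,Z)$ is $\ker\sigma(0)\oplus\operatorname{cok}\sigma(0)$. Hence the reduced part of $F(N)$ is finite.

The map $FG(M)\to M$, $(v,w)\mapsto v|_{z=Z}$, is a morphism. Modulo the maximal ideal it is the quasi-isomorphism from the cone of $-z$ on $H[[z]]$ to $H$. For admissible $N$, the map $GF(N)\to N$, $(\sum v_iz^i,w)\mapsto\sum\sigma^iv_i$, converges and is a morphism. Modulo $(X,Y)$ it is the quasi-isomorphism from the cone of $z-\sigma(0)$ on $H[[z]]$ to $H$. Thus $FG(M)\simeq M$ and $GF(N)\simeq N$.
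\end{proof}

\subsection{Restricting to the Exceptional Curve}\label{sec-kahn}
Now assume (b) or (c). Thus $S$ is normal, and the exceptional curve $C$ of the minimal resolution $\cX$ is a cycle of rational curves $C_1,\dots,C_s$ or a smooth elliptic curve. In both cases $\omega_C\cong\cO_C$. Put $\cO(1)=\cO_\cX(-C)$. Its degrees $h_i$ on the components are non-negative, and their sum $\delta$ is positive.

Call a coherent sheaf on $\cX$ \emph{nef} if its pull-back to the normalisation of each component of $C$ admits no non-zero map to a semistable bundle of negative degree. Globally generated sheaves and sheaves of finite length are nef. The property is stable under quotients, extensions and twisting by $\cO(1)$. In particular, the reflexive hull of a nef torsion-free sheaf is nef.

Call a vector bundle $\cG$ on $C$ \emph{normalised} if it is nef and $\cG(-1)$ has no non-zero nef subsheaf. Then
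\begin{equation}\label{van}
\operatorname{Hom}(\cN,\cG(-k))=0\qquad\text{for all nef $\cN$ and all $k\ge1$.}
\end{equation}
A \emph{lattice} for an MCM module $M$ is a vector bundle on $\cX$ identified with $M$ away from $C$. The next result is a variant of Kahn's correspondence \cite{Kahn}, with a different choice of lattice.

\begin{prop}\label{prop-kahn}
Every MCM module $M$ has a unique lattice $\cM$ such that $\cM|_C$ is normalised. The assignment $M\mapsto\cM|_C$ is an additive bijection on isomorphism classes between MCM modules and normalised bundles.
\end{prop}
\begin{proof}
The reflexive hull of the pull-back of $M$ is a nef lattice. Any two nef lattices lie in a third, the reflexive hull of their sum. If $\cM\subsetneq\cM'$ are nef lattices, then $\det\cM'=(\det\cM)(\Delta)$ for an exceptional divisor $\Delta>0$, and $\Delta^2\ge-c_1(\cM)\cdot\Delta$. Negative definiteness bounds $\Delta$. So there is a largest nef lattice $\cM$.

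The preimage in $\cM(-1)$ of a nef subsheaf of $\cM(-1)/\cM=\cM|_C(-1)$ is nef. By maximality $\cM|_C$ is therefore normalised. Conversely, let $\cM|_C$ be normalised and let $\cM'$ be any nef lattice. By \eqref{van}, an inclusion $\cM'\subset\cM(-k)$ with $k\ge1$ implies $\cM'\subset\cM(1-k)$. So $\cM$ is the largest nef lattice.

Every bundle $\cG$ on $C$ extends to $\cX$, by the vanishing of $H^2$ on a curve and Grothendieck's existence theorem. The obstructions to lifting the identity of $\cG$ to an isomorphism of two extensions lie in the groups $H^1(\mathcal End(\cG)(k))\cong\operatorname{Hom}(\cG,\cG(-k))^*$, $k\ge1$. They vanish by \eqref{van} if $\cG$ is normalised.
\end{proof}

We recall the classification of bundles on $C$. Let $\pi:C'\to C$ be the connected étale cover of degree $n$ of the cycle, respectively the cover $\CC^*/\tau^{n\ZZ}\to\CC^*/\tau^\ZZ=C$, where $0<|\tau|<1$. Let $\cF_m$ be the indecomposable iterated extension of $m$ copies of the structure sheaf. The indecomposable bundles on $C$ are the $\pi_*(\cL\otimes\cF_m)$, where $\cL$ is a line bundle on $C'$ subject to the following condition.
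\begin{itemize}
\item For a cycle, no non-trivial deck transformation fixes the multidegree $\mathbf d\in\ZZ^{ns}$ of $\cL$ \cite{DG,BBDG}.
\item For an elliptic curve, the degree $d$ of $\cL$ is coprime to $n$ \cite{Ati,Oda}.
\end{itemize}
The bundle determines $n$, $m$ and the (multi)degree up to deck transformations. When these are fixed, the isomorphism classes correspond bijectively to the values of $\det\pi_*\cL$.

We call $(n,\mathbf d)$, taken up to deck transformations, a \emph{type} if in addition $\mathbf d\ge0$, $\mathbf d\ne0$ and
\[
\textstyle\sum_{i=a}^b(d_i-h_i)\le1\qquad\text{for all }a\le b .
\]
Here both sequences are extended periodically. In the elliptic case a \emph{type} is a coprime pair $(n,d)$ with $0<d\le\delta n$. The \emph{top type} is $(1,\mathbf h)$, respectively $(1,\delta)$.

\begin{lem}\label{lem-types}
An indecomposable bundle is normalised if and only if it has (multi)degree zero or belongs to a type other than the top type.
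\end{lem}
\begin{proof}
In the elliptic case this follows from semistability. For a cycle, the bundle is nef if and only if $\mathbf d\ge0$. Put $\cL'=\cL\otimes\pi^*\cO(-1)$, of multidegree $\mathbf e=\mathbf d-\mathbf h$. By adjunction, $\pi_*(\cL'\otimes\cF_m)$ has a non-zero nef subsheaf if and only if $\cL'$ has one.

A subsheaf of $\cL'$ vanishes at the nodes where its support meets the other components. So if it is nef and non-zero, either $\mathbf e\ge0$ or some interval of $\mathbf e$ has sum at least two. Conversely, $\cL'$ is nef if $\mathbf e\ge0$. If $\mathbf e\not\ge0$, a shortest interval with sum at least two is a single entry or has the form $(1,0,\dots,0,1)$. It is then a proper chain in $C'$ which supports a non-zero section of $\cL'$. Finally, if $\mathbf e\ge0$ and all interval sums are at most one, then $\mathbf e=0$.
\end{proof}

\section{Classification of Maximal Cohen-Macaulay Modules}
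\subsection{Rank One Modules over Weierstraß Equations}
Let $f$ be as in \eqref{W}. Its initial form is irreducible, so $S$ is a domain. The only minimal prime over $Z$ is $(X,Z)$. The localisation there is a discrete valuation ring, whose valuation satisfies $v(X)=1$, $v(Y)=0$ and $v(Z)=3$. An MCM fractional ideal $I$ is the intersection of its localisations in height one, so it is determined by $I[1/Z]$ and $v(I)$.

One checks that $f=ZV\bar V-UQ$, so all the matrices in Theorem A have determinant $f$. Delete the last column and take maximal minors. By the Hilbert-Burch theorem, the cokernels are isomorphic to the MCM ideals
\begin{gather*}
I_0(P)=(U,V),\qquad I_1(P)=(U,ZV),\qquad I_2(P)=(UQ_1,UZ,VZ),\\
I_k(e)=(Z,X^k).
\end{gather*}
We include $I_0(e)=S$. Each $I_k$ has valuation $k$. After inverting $Z$, the ideal $I_k(P)$ becomes $(U,V)$ and $I_k(e)$ becomes the unit ideal.

\begin{lem}
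Every rank one MCM module is isomorphic to one of these ideals.
\end{lem}
\begin{proof}
The module is isomorphic to an ideal $I$. The affine coordinate ring $B$ of $E$ embeds in $S[1/Z]$ by $x=X/Z$, $y=Y/Z$. The ring $S/(I[1/Z]\cap S)$ is finite over $D$, so $I[1/Z]$ contains distinguished polynomials in $D[X]$ and in $D[Y]$. Weierstraß division by them shows that $I[1/Z]$ is extended from an ideal of $B$.

Extend that ideal to a torsion-free sheaf on $E$ of Euler characteristic $-1$, by twisting at $e$. By Serre duality this sheaf embeds in $\cO_E$, with colength one. Thus the ideal of $B$ is isomorphic to $B$ or to the ideal of a rational point $(\lambda,\mu)$. If this point is not integral, then $\lambda\notin D$, and $x-\lambda=-\lambda(1-X/(\lambda Z))$ is a unit of $S[1/Z]$. After multiplying $I$ by an element of the fraction field, we may therefore assume that $I[1/Z]$ is the unit ideal or $(U,V)$. A further power of $Z$ brings $v(I)$ into $\{0,1,2\}$.
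\end{proof}

\begin{proof}[Proof of Theorem A]
It remains to find the isomorphisms. All five matrices are reduced, and $\varphi_2(P)$ is distinguished by its size. The linear part of each $2\times2$ matrix consists of two independent linear forms. They lie in one column for $\varphi_0(P)$ and $\varphi_1(e)$, and in one row for $\varphi_1(P)$ and $\varphi_2(e)$. Their span contains $Z$ exactly for the matrices attached to $e$. So we only have to compare $I_k(P)$ and $I_k(P')$ for integral points $P\ne P'$.

The ideal $(U,V)$ of $S[1/Z]$ is invertible exactly when $P$ is smooth, and $E$ has at most one singular point. We may thus assume that both points are smooth. Let $m\in K((Z))$ be the slope of the line through $P$ and $-P'$, which is the tangent if they coincide. Its third point of intersection with $E$ is $P''=P'-P$, with first coordinate $m^2+a_1m-a_2-\lambda-\lambda'$. Hence $P''$ is integral if and only if $m\in D$. The function
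\[
u=(V-mU)/(X-\lambda'Z)
\]
has divisor $P+P''-P'-e$ on $E$.

If $m\notin D$, then $v(u/m)=0$, and the ideal of $P''$ extends to the unit ideal of $S[1/Z]$. So $I_k(P)=(u/m)I_k(P')$.

If $m\in D$, then $v(u)=-1$. Suppose that $I_k(P)=u'I_k(P')$. Then $Zu/u'$ has valuation two and generates the ideal of $P''$ in $S[1/Z]$. So it generates $I_2(P'')$, which is impossible because this ideal needs three generators.
\end{proof}

\begin{rems}
\begin{enumerate}
\item For the nodal cubic $y^2+xy=x^3$, representatives for the parameter $P$ are $(0,0)$ and the points $\big(u/(1-u)^2,u^2/(1-u)^3\big)$ with $u=cZ^n\ne1$, $c\in K^*$, $n\in\ZZ$. For the cuspidal cubic $y^2=x^3$ they are $(0,0)$ and the points $(u^{-2},u^{-3})$ with $0\ne u\in K[Z^{-1}]$.
\item Let $\operatorname{char}K\ne3$. Any series whose initial form $f_3$ is a Weierstraß cubic can be brought into the form \eqref{W}. Indeed, the Jacobian ideal of $f_3$ contains $(X,Y)^3$ modulo $Z$. Moreover $Z\,\partial f_3/\partial Z\equiv Y^2Z$ modulo the five monomials which carry the $a_i$. By induction, every form of degree $n\ge3$ is congruent, modulo the Jacobian ideal, to $Z^{n-3}$ times a combination of these monomials. So the other terms can be removed by coordinate changes, degree by degree. If $K$ is algebraically closed, every reduced irreducible cubic has a smooth flex and hence a Weierstraß form.
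\end{enumerate}
\end{rems}

\subsection{Modules of Higher Rank over Degenerate Cusps}
We assume (a) and use the notation of Section \ref{sec-knorrer}. Put $(x_k,p_k)=(X,p)$ for even $k$ and $(x_k,p_k)=(Y,q)$ for odd $k$. For $0\ne n\in\ZZ/p_k$ define $[x_k]^n$ as follows. If $p_k<\infty$, it is $x_k^i$, where $0<i<p_k$ represents $n$. If $p_k=\infty$, so that $n\in\ZZ$, it is $x_k^n$ for $n>0$ and $0$ for $n<0$. Thus $[x_k]^n[x_k]^{-n}=x_k^{p_k}$.

A \emph{word} $w$ is a non-empty interval $I\subset\ZZ$ with a label $0\ne n_k\in\ZZ/p_k$ for each pair $k,k+1\in I$. We require $p_k=\infty$ if $k=\max I$, and $p_{k-1}=\infty$ if $k=\min I$. Words are taken up to even translations. Let $v_k$, $k\in I$, have the parity of $k$, and put
\begin{equation}\label{d}
dv_k=[x_k]^{n_k}\,v_{k+1}+[x_{k-1}]^{-n_{k-1}}\,v_{k-1},
\end{equation}
omitting terms outside $I$. This defines a reduced factorisation $N(w)$ of $g$ over $R$ on $\prod Kv_k$. Suppose that $w$ is periodic, with least even period $2l$, and that $J$ is an automorphism of a compact space $H_0$. Then the same formula defines $N(w,J)$ on $\bigoplus_{k=0}^{2l-1}v_k\otimes H_0$, with the convention $v_{k+2l}\otimes u=v_k\otimes Ju$.
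\begin{itemize}
\item A \emph{band} is a periodic word whose labels are neither all $1$ nor all $-1$. It comes with a matrix $J\in GL_m(K)$ which is indecomposable, and which is taken up to conjugation.
\item A \emph{string} is a word such that $n_k=1$ for all large $k$ in $I$ if $I$ is unbounded above, and $n_k=-1$ for all very negative $k$ in $I$ if $I$ is unbounded below.
\end{itemize}

We attach to each of these two finite matrices $d$ and $\epsilon$ over $K[X,Y]$. For a band or a finite string, $d$ is given by \eqref{d} and $\epsilon=XY$. For an infinite string, cut off the infinite ends so as to leave a finite interval $[a,b]$ with $a<b$. Do this in such a way that $n_k=1$ for $k\ge b$ and $n_k=-1$ for $k<a$, whenever these labels exist. Let $d$ be given by \eqref{d} on $[a,b]$. Let $\epsilon$ be diagonal with entries $XY$, except for the entry $x_b$ at $b$ if we cut there, and $x_{a-1}$ at $a$ if we cut there. In all cases put
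\begin{equation}\label{main1}
\partial=\begin{pmatrix}d&(f-d^2)\,\epsilon^{-1}\\ \epsilon&-\epsilon\,d\,\epsilon^{-1}\end{pmatrix}.
\end{equation}
It acts on the span of the $v_k$ and of copies $\bar v_k$ of opposite parity. Multiplying out gives $\partial^2=f$.

We will use the following description of $\sigma(0)$, read off from \eqref{d}. Draw an arrow $k\to k+2$ if $n_k=n_{k+1}=1$, and an arrow $k\leftarrow k+2$ if $n_k=n_{k+1}=-1$. Then $\sigma(0)v_k$ is the sum of the $v_j$ with $k\to j$. Since $(p,q)\ne(2,2)$, two opposite arrows never occur together.

\begin{lem}\label{lem-cut}
The matrix \eqref{main1} has polynomial entries. It is $\simeq F(N(w))$ for a string and equal to $F(N(w,J))$ for a band.
\end{lem}
\begin{proof}
If nothing is cut, this is the definition of $F$. Otherwise map the module underlying \eqref{main1} to $F(N(w))$ by $v_k\mapsto v_k$ and $\bar v_k\mapsto\bar v_k$, except that at the cuts
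\[
\bar v_b\mapsto v_{b+1}+x_{b+1}\bar v_b,\qquad \bar v_a\mapsto v_{a-1}+x_a\bar v_a .
\]
This is a split injection of $T$-modules, and it commutes with $\partial$ on each $v_k$. After inverting $XY$, the $v_k$ and $\partial v_k$ span the source. As $\partial^2=f$ on both sides, the map commutes with $\partial$ everywhere. Since it is split, \eqref{main1} has no poles.

Modulo the maximal ideal, the upper end contributes to the cokernel the vectors $\bar v_k$ and $v_{k+2}$ for $k\ge b$, with $\partial\bar v_k=-v_{k+2}$. This is acyclic, and the lower end is symmetric.
\end{proof}

\begin{lem}\label{lem-adm}
The factorisation $N(w)$ is admissible if and only if $w$ is a string. The factorisation $N(w,J)$, with $H_0\ne0$, is admissible if and only if $w$ is a band and $\dim H_0<\infty$.
\end{lem}
\begin{proof}
Let $N(w)$ be admissible and $I$ unbounded above. Each vertex without incoming arrow contributes to the cokernel of $\sigma(0)$, so there are only finitely many. Suppose that $k$ is large and there is no arrow $k\to k+2$. Then there is an arrow $k+2\leftarrow k+4$, and by induction all later arrows of this parity point to the left. This contradicts topological nilpotence. So $n_k=1$ for large $k$, and the other end is symmetric.

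Conversely, for a string almost all $v_k$ lie in the image of $\sigma(0)$, and each vertex is reached by only finitely many directed paths. So $N(w)$ is admissible.

On $N(w,J)$ the operator $\sigma(0)$ is invertible if the labels are all $1$ or all $-1$, and nilpotent otherwise.
\end{proof}

We will use two results on string algebras, which may be infinite-dimensional.
\begin{itemize}
\item Every $\Sigma$-pure-injective module is a direct sum of string modules and band modules. Here infinite words and infinite-dimensional band parameters are allowed \cite[Theorem 1.1]{BTCB}. A module which is artinian over a commutative ring of endomorphisms is $\Sigma$-pure-injective, since it has the descending chain condition on pp-definable subgroups \cite[\S4.4.2]{Pre}.
\item String modules and finite-dimensional band modules are indecomposable. The only isomorphisms between them come from shifting or inverting the word and from isomorphisms of the band parameter \cite[Theorem 1.1]{CB}.
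\end{itemize}

\begin{lem}\label{lem-class}
The indecomposable admissible factorisations are the $N(w)$ for strings and the $N(w,J)$ for bands. They are pairwise non-isomorphic.
\end{lem}
\begin{proof}
\emph{Step 1: a module over a string algebra.} Let $N=(H,d)$ be admissible. Write $d=d_X+d_Y$, where $d_X$ is the reduction modulo $Y$ and $d_Y$ the reduction modulo $X$. If $p=\infty$, let $d_X^\circ=d_X$. If $p<\infty$, let $d_X^\circ$ agree with $d_X$ on the even part and vanish on the odd part; it still determines $d_X$, because $d_X^2=X^p$. Let $A$ be the homology of $(H[[X]],d_X^\circ)$. Multiplication by $X$ gives the long exact sequence
\[
\cdots\to A\xrightarrow{\,X\,}A\xrightarrow{\ \iota\ }H\xrightarrow{\ \beta\ }A\xrightarrow{\,X\,}A\to\cdots ,
\]
where $\beta$ is odd. Define $A',\iota',\beta'$ in the same way from $d_Y$. The even and odd parts of $H,A,A'$ form a representation $\mathcal B(N)$ of a quiver with six vertices. It satisfies $\iota X=\beta\iota=X\beta=0$ and the three analogous relations for $Y$. These relations define a string algebra.

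The ring $T$ acts on $\mathcal B(N)$ by endomorphisms. Here $Z$ acts by $\sigma$, and $X$ and $Y$ act by the loops at $A$ and $A'$ and by zero elsewhere. Since $A/XA$ and $A'/YA'$ embed in $H$, the module $\mathcal B(N)$ is finitely generated over $T$. Its continuous dual is therefore artinian over $T$. Hence $\mathcal B(N)$ is a product of duals of string and band modules.

\emph{Step 2: the factors.} Each factor inherits the two exact sequences. So in its word, every basis vector in $H$ has one neighbour in $A$ and one in $A'$. Since also $\bigcap X^jA=0$, the basis vectors in $A$ form chains
\[
v\xleftarrow{\ \iota\ }u\to Xu\to\dots\to X^{i-1}u\xleftarrow{\ \beta\ }v'
\qquad\text{or}\qquad
v\xleftarrow{\ \iota\ }u\to Xu\to X^2u\to\cdots .
\]
The first is the sequence of the complex $d_X^\circ v'=X^iv$. The second is that of a single generator $v$ with zero differential. If $p<\infty$, then $A$ is odd and killed by $X^{p-1}$, so only the first kind occurs, with $v'$ even and $i<p$. The same holds for $Y$.

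Number the basis vectors in $H$ according to their parity, so that the chains in $A$ join $k$ to $k+1$ for even $k$. This fixes the direction of the word. It identifies the factor with $\mathcal B(N(w))$ or $\mathcal B(N(w,J))$ for some word $w$. Let $N'$ be the product of these factorisations, so that $\mathcal B(N')\cong\mathcal B(N)$. Only finitely many labels occur, because $A$ and $A'$ are noetherian.

\emph{Step 3: lifting the isomorphism.} The complex $d^\circ_X$ of $N'$ is a finite sum of pieces $H_0[[X]]$ with zero differential and pieces $X^i:H_0[[X]]\to H_0[[X]]$, with $H_0$ compact. Consider a generator $v$ of a piece of the first kind, or of the target of a piece of the second kind. Send it to a cycle $\tilde v$ of $N$ which represents the image of its class in $A$.

For the corresponding generator $v'$ of the source, choose a lift $\tilde v'$ of its image in $H$. Compatibility with $\beta$ says that $d_X^\circ\tilde v'-X^i\tilde v$ is $X$ times a boundary. We can correct $\tilde v'$ by a multiple of $X$ to make this difference zero. All these choices can be made linearly and continuously, since surjections of compact spaces split.

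We obtain a chain map over $K[[X]]$ whose constant term is the given isomorphism onto $H$. It is therefore an isomorphism, and it commutes with $d_X$. The analogous map over $K[[Y]]$ has the same constant term, so the two glue to an isomorphism $N'\cong N$ over $R$.

The factors of $N'$ are thus admissible. There are finitely many, because each contributes to the cokernel of $\sigma(0)$. By Lemma \ref{lem-adm} they come from strings and bands. Finally, the duals of their modules $\mathcal B$ are string modules and finite-dimensional band modules. This gives indecomposability and the absence of further isomorphisms.
\end{proof}

\begin{thm}\label{thm-deg}
Assume (a). The reduced parts of the factorisations \eqref{main1}, for all strings $w$ and all bands $(w,J)$, are pairwise non-isomorphic. They are all the indecomposable reduced matrix factorisations of $XYZ+X^p+Y^q$.
\end{thm}
\begin{proof}
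Combine Proposition \ref{prop-knorrer} with Lemmas \ref{lem-cut} and \ref{lem-class}.
\end{proof}

\begin{rem}
The factorisation of a band is already reduced unless two consecutive labels are both $1$ or both $-1$. For example, let $p,q<\infty$ and take the band of period two with labels $i,j$. One of its two matrices is
\[
\begin{pmatrix}X^i+Y^{q-j}J^{-1}&Z-X^{i-1}Y^{j-1}J-X^{p-i-1}Y^{q-j-1}J^{-1}\\ XY&-X^{p-i}-Y^jJ\end{pmatrix}.
\]
For the nodal cubic $p=q=3$ all labels are $\pm1$, so a band is a non-constant periodic sequence of signs.
\end{rem}

\subsection{Modules of Higher Rank over Cusps and Simple Elliptic Singularities}
We assume (b) or (c) and use the notation of Section \ref{sec-kahn}. The modules will be obtained as syzygies of modules over curves, an idea going back to Artin and Verdier \cite{AV} and Esnault \cite{Esn}.

\paragraph{Data depending only on $f$.} By \eqref{van} for $\cG=\cO_C$ and Serre duality, $H^1(C,\cO_C(k))=0$ for $k\ge1$. Hence also $H^1(\cX,\cO(k))=0$ for $k\ge1$. So the maximal ideal $H^0(\cO(1))$ of $S$ surjects onto $H^0(\cO_C(1))\cong K^\delta$, and $\delta\le3$. After a linear change of coordinates, the first $\delta$ of $Z,X,Y$ give a basis of this space, and the section $Z$ is non-zero on each component.

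Let $C^\circ$ be the affine curve of smooth points of $C$ at which this section does not vanish. The formal neighbourhood of $C^\circ$ in $\cX$ is a smooth deformation of $C^\circ$ over $D$, so it is trivial. Fixing a trivialisation, we can write
\[
X=x(c),\quad Y=y(c)\qquad\text{with } x,y\in Z\cdot\cO(C^\circ)[[Z]].
\]
On a cycle, $c\in K^*$ denotes a coordinate on the smooth part of each component, such that $c=0$ on $C_i$ is glued to $c=\infty$ on $C_{i+1}$. On $C=C_1=\CC^*/\tau^\ZZ$ it denotes the coordinate of $\CC^*$. We may assume $h_1>0$. Write $\cO_C(1)\cong\cO(o_1+\dots+o_\delta)$, with a smooth point $o_1\in C_1$ and distinct points $o_2,\dots,o_\delta\in C^\circ$. Normalise $c(o_1)=1$. Put
\[
\vartheta(c)=1-c\quad\text{(cycle)},\qquad
\vartheta(c)=\prod_{k\ge0}(1-\tau^kc)(1-\tau^{k+1}/c)\quad\text{(elliptic curve)}.
\]

\paragraph{Data depending on the module.} Fix a type, an integer $m\ge1$, and an element $\kappa$ of $K^*$, respectively of $\CC^*/\tau^\ZZ$. Choose an effective divisor $c_1+\dots+c_N$ on $C'$ of the given (multi)degree, and $\theta\in K^*$ with $\theta c_1\cdots c_N=\kappa$. We require that the images of the $c_k$ in $C$ and the $n$-th roots of $\theta$ on $C_1$ are distinct from each other and from the $o_i$, and that they lie in $C^\circ$. A general choice will do, since $N\ge1$.

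On a cycle, let $j_k$ be the sheet containing $c_k$, where the $j$-th sheet consists of the components $(j-1)s+1,\dots,js$ of $C'$. On an elliptic curve, regard $c_k$ as an element of $\CC^*$ and put $j_k=1$.

Let $r=nm$ and $\ell=\delta r+Nm$. Let $\Pi$ be the automorphism of $K^r=(K^m)^n$ which moves each block to the next, and the last to the first by the Jordan block $J_m(\theta)$. Let $\mathrm{pr}_j$ be the projection to the $j$-th block. Put $\Theta(c)=\vartheta(c\Pi^{-1})$ for $c$ on $C_1$, and $\Theta(c)=1$ on the other components. Define the following matrices.
\begin{itemize}
\item $V$ is the $\ell\times r$ matrix obtained by stacking $\delta$ copies of $1_r$ and then the blocks $\mathrm{pr}_{j_k}\Theta(c_k)^{-1}$, $k=1,\dots,N$.
\item $\mathbf x=\operatorname{diag}\big(x(\Pi),\,x(o_2)1_r,\dots,x(o_\delta)1_r,\,x(c_1)1_m,\dots,x(c_N)1_m\big)$, and $\mathbf y$ is defined in the same way from $y$.
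\item $W$ is the $\ell\times\ell$ matrix whose block columns are the first $\delta$ of $V,\mathbf xV,\mathbf yV$, followed by $Z^2\binom{0}{1_{Nm}}$.
\item $A=W^{-1}\mathbf xW$ and $B=W^{-1}\mathbf yW$.
\end{itemize}
We show below that $A$ and $B$ are commuting matrices over $D$ with $f(A,B,Z)=0$. Using the divided differences
\[
f_1=\frac{f(X,Y,Z)-f(A,Y,Z)}{X-A},\qquad f_2=\frac{f(A,Y,Z)-f(A,B,Z)}{Y-B},
\]
we obtain the matrix factorisation
\begin{equation}\label{main2}
\varphi=\begin{pmatrix}X-A&f_2\\ B-Y&f_1\end{pmatrix},\qquad
\psi=\begin{pmatrix}f_1&-f_2\\ Y-B&X-A\end{pmatrix}.
\end{equation}

Let $\cT_\Pi$ be the torsion sheaf on $C$ given by $K^r$, with $c$ acting by $\Pi$. Put
\[
\cT_0=\cT_\Pi\oplus\bigoplus_{i\ge2}\cO_{o_i}^r,\qquad \cT=\cT_0\oplus\bigoplus_k\cO_{\pi(c_k)}^m .
\]
The trivialisation extends $\cT$ to a coherent sheaf $\cC=\cT\otimes_KD$ on $\cX$. Its module of sections is $D^\ell$, with $X$ and $Y$ acting by $\mathbf x$ and $\mathbf y$. The matrix $V$ defines a surjection $\cO^r\to\cC$. Since $\cC$ is flat over $D$, the kernel $\cK$ is a vector bundle, and $\cK|_C=\ker(\cO_C^r\to\cT)$.

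\begin{lem}\label{lem-bundle}
The bundle $\cF=\ker(\cO_C^r\to\cT_0)(1)$ has no non-zero sections. The bundle $\cG=(\cK(1)|_C)^\vee$ is indecomposable, of the given type and multiplicity $m$. Each such bundle is obtained for exactly one value of $\kappa$.
\end{lem}
\begin{proof}
We have $\cF\cong\ker(\cO_C^r\to\cT_\Pi)(o_1)$. On $\CC^*$, respectively on each component of the cycle, this bundle has a frame given by the columns of $\Phi(c)$. Here $\Phi(c)=\vartheta(c\Pi^{-1})/\vartheta(c)$ on $C_1$, and $\Phi=1$ elsewhere. In the elliptic case $\vartheta(\tau c)=-c^{-1}\vartheta(c)$ gives $\Phi(\tau c)=\Phi(c)\Pi$. On a cycle, $\Phi(0)=1$ and $\Phi(\infty)=\Pi^{-1}$ on $C_1$.

In both cases $\cF$ is therefore the flat bundle with monodromy $\Pi$. It is the direct image of the flat bundle $\cL_\theta\otimes\cF_m$ on $C'$ with monodromy $J_m(\theta)$, and the block columns of $\Phi$ correspond to the sheets. The degree zero line bundle $\cL_\theta$ is non-trivial, because no $n$-th root of $\theta$ is $o_1$. So $H^0(\cF)=0$.

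Up to a scalar, $\mathrm{pr}_{j_k}\Theta(c_k)^{-1}$ is the projection of the fibre of $\cF$ onto the fibre of $\cL_\theta\otimes\cF_m$ at $c_k$. Hence
\[
\cG=\pi_*(\cL\otimes\cF_m),\qquad \cL=\cL_\theta^{-1}(c_1+\dots+c_N).
\]
Taking $m=1$, we see that $(\det\pi_*\cL)(no_1)$ is the line bundle of the divisor of $\cT_\Pi$ plus $\sum\pi(c_k)$. The product of the coordinates of this divisor is $(-1)^{n-1}\kappa$. This product classifies the line bundles of a given (multi)degree on $C$.
\end{proof}

\begin{lem}\label{lem-basis}
Let $L\subset D^\ell$ be the image of $V:S^r\to D^\ell$. The columns of $W$ are a $D$-basis of the $S$-module $L^+=L+Z^2D^\ell$. Moreover, \eqref{main2} is a matrix factorisation with $\operatorname{cok}\varphi\cong\ker(W:S^\ell\to L^+)$.
\end{lem}
\begin{proof}
As a vector space, $S$ is spanned by $1$, the first $\delta$ of $Z,X,Y$, and $H^0(\cO(2))$. The last of these maps $D^\ell$ into $Z^2D^\ell$. So $L^+$ is spanned over $D$ by the columns of $W$ together with $Z^2D^\ell$.

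Divide the block columns $\mathbf xV,\mathbf yV$ of $W$, where present, by $Z$, and the last one by $Z^2$. The result is block triangular. Modulo $Z$, its upper left block is the map $H^0(\cO_C(1))^r\to H^0(\cT_0(1))$. Both spaces have dimension $\delta r$, and the kernel is $H^0(\cF)=0$. So the result is invertible over $D$. Hence the columns of $W$ are independent, and their span contains $Z^2D^\ell$.

It follows that $A$ and $B$ are the matrices of $X$ and $Y$ on $L^+$. They commute, they are topologically nilpotent, and $f(A,B,Z)=0$. The Koszul complex
\[
0\to T^\ell\xrightarrow{\binom{X-A}{B-Y}}T^{2\ell}\xrightarrow{(Y-B\ \ X-A)}T^\ell\to L^+\to0
\]
is exact, and its middle map sends the second block column of $\varphi$ to $f\cdot1_\ell$. This identifies the cokernel of $\varphi$.
\end{proof}

\begin{thm}\label{thm-cusp}
Assume (b) or (c). For each type, each $m\ge1$ and each $\kappa$, the cokernel of $\varphi$ in \eqref{main2} is the sum of a free module and a non-free indecomposable MCM module $M$. Every non-free indecomposable MCM $S$-module occurs for exactly one such triple. The rank of $M$ is $nm$, except for the top type and a single value of $\kappa$, where it is $m+1$.
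\end{thm}
\begin{proof}
If the type is not the top type, then $\cG$ is normalised by Lemma \ref{lem-types}. For the top type, $\cG(-1)$ is a normalised bundle of (multi)degree zero. It equals $\cF_m$ for exactly one $\kappa$, which we call exceptional. By Serre duality,
\[
H^1(\cK(k)|_C)\cong H^0(\cG(1-k))^* .
\]
This vanishes for all $k\ge2$, except that it is one-dimensional for $k=2$ in the exceptional case.

In the non-exceptional case we get $H^1(\cX,\cK(2))=0$. So $H^0(\cO(2))^r$ surjects onto $H^0(\cC(2))=Z^2D^\ell$, and $L^+=L$. The module $M=\ker(S^r\to L)$ is MCM, since $L$ has depth one. By Lemma \ref{lem-basis} and Schanuel's lemma, $\operatorname{cok}\varphi\cong M\oplus S^{\ell-r}$. All twists of $\cK$ are lattices for $M$. Under Proposition \ref{prop-kahn}, the dual $M^\vee$ thus corresponds to $\cG$, or to $\cG(-1)$ for the top type.

In the exceptional case $r=m$ and $H^1(\cX,\cK(2))\cong H^1(C,\cF_m)\cong K$. Since $H^1(\cO(2))=0$, some $u\in H^0(\cC(2))$ maps to a generator of this group, and $L^+=L+Ku$. Let $\cK'$ be the kernel of $(V,u):\cO(2)^m\oplus\cO\to\cC(2)$. It is an extension of $\cO$ by $\cK(2)$ whose restriction to $C$ does not split. So $\cK'|_C\cong\cF_{m+1}$. It is a lattice for the MCM module $M=\ker(S^{m+1}\to L^+)$. Hence $M^\vee$ corresponds to $\cF_{m+1}$, and $\operatorname{cok}\varphi\cong M\oplus S^{\ell-m-1}$.

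By Lemmas \ref{lem-types} and \ref{lem-bundle}, every indecomposable normalised bundle other than $\cO_C$ has now appeared exactly once. The bundle $\cO_C$ corresponds to $S$. Since duality permutes the non-free indecomposable MCM modules, Proposition \ref{prop-kahn} finishes the proof.
\end{proof}

\begin{rems}
\begin{enumerate}
\item For a triple point \eqref{W} with smooth or nodal reduction, $(x/Z,y/Z)$ is a family of integral points $(\lambda,\mu)$ as in Theorem A. Formula \eqref{main2} then has the shape of $\varphi_0(P)$, evaluated at commuting matrices.
\item In general $x$ and $y$ are found by Hensel's lemma in a chart of the resolution. For the cusp $Y^2+XYZ-X^3-Z^7$ of type $T_{237}$ we have $s=\delta=1$. With $u=c/(1-c)$ one can take
\[
x=Z^2\xi,\qquad y=Z^3u\xi,\qquad\text{where } \xi=u^2+u-Z/\xi^2,\quad \xi\equiv u^2+u \bmod Z .
\]
\end{enumerate}
\end{rems}

\end{document}
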